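\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Unipotent connections and the intensity of LERW]{Unipotent connections, annular groves, and\\ the intensity of loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kenyon and Wilson on spanning tree connection probabilities in an annulus and on the intensity of planar loop-erased random walk. Their degenerating family of line bundles is replaced by a fixed $\SL$-connection with unipotent parallel transports. The annular connection probabilities then solve a triangular system, and the probability that loop-erased random walk uses a given edge is a single Pfaffian. It follows that all intensities on $\Z^2$ lie in $\Q[1/\pi]$, and that those on the triangular and honeycomb lattices lie in $\Q[\sqrt3/\pi]$. We also recover the values $5/16$, $5/18$, $13/36$ and $1/4-1/\pi^2$.
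\end{abstract}

\maketitle

\section{Introduction}

The probability that a random spanning tree contains a prescribed set of edges is a determinant. Events that depend on how the tree is connected are harder to compute. A basic example is the event that a given edge lies on the branch between two vertices, a path which Pemantle \cite{Pem} identified with loop-erased random walk (LERW). Kenyon and Wilson \cite{KW} computed the connection probabilities for an annulus having a single node on one of its boundaries. From these they obtained the intensity of LERW, in closed form, at every edge and vertex of the standard planar lattices.

We prove these two results here. Each follows from one elementary expansion of a Grassmann integral in paths (Lemma~\ref{paths}), applied to a suitable connection. Neither depends on the other, and a reader interested only in LERW can skip Section~\ref{sec:annulus}.

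\subsection{Response matrices and groves}

Let $\G$ be a finite connected graph with conductances $c_e>0$ and positive semidefinite Laplacian $\Delta$. Multiple edges are allowed. Self-loops affect nothing below and are discarded. The weight of a set of edges is the product of its conductances, and $Z$ is the total weight of the spanning trees.

For a partition $\sigma$ of a set of vertices, a \textbf{grove} of type $\sigma$ is a spanning forest with one tree for each part of $\sigma$, containing that part. We write $Z[\sigma]$ for the total weight of these groves. Given distinguished vertices $1,\dots,n$, called \textbf{nodes}, the \textbf{response matrix} $L$ is minus the Schur complement of $\Delta$ onto the nodes. The \textbf{Green's function} $G$ is the inverse of $\Delta$ with row and column $n$ deleted.

\subsection{Graphs on the annulus}

An \textbf{annular-one graph} is embedded in an annulus, with nodes $1,\dots,n-1$ in counterclockwise order on the inner boundary and node $n$ on the outer boundary. Fix a \textbf{zipper} $\beta$, a simple dual path that leaves the inner boundary between $n-1$ and $1$ and ends on the outer boundary. We identify any dual path with the edges $(k,\ell)$ that it crosses, \emph{directed from its right to its left}.

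Define $\Delta(z)$ by replacing the contributions $-c_{k\ell}$ of each $(k,\ell)\in\beta$ to $\Delta_{k\ell}$ and $\Delta_{\ell k}$ with $-c_{k\ell}/z$ and $-c_{k\ell}z$ respectively. This deforms $L$ and $G$ as well. Their derivatives at $z=1$ are antisymmetric matrices $L'$ and $G'$.

\begin{theorem}[\cite{KW,PW}]\label{main1}
Let $\sigma$ be a partition of the nodes of an annular-one graph in which $n$ is not a singleton. Then
\begin{enumerate}
\item $Z[\sigma]/Z[1|2|\cdots|n]$ is a polynomial in the $L_{ij}$ $(i,j\le n)$ and $L'_{ij}$ $(i,j<n)$;
\item $Z[\sigma]/Z$ is a polynomial in the $G_{ij}$ and $G'_{ij}$ $(i,j<n)$.
\end{enumerate}
The polynomials depend only on $\sigma$ and have integer coefficients. If $\sigma$ is a pairing, the first is homogeneous of degree $n/2$ in the variables with $i<j$, and the second is obtained from it by substituting $G_{ij}$, $G'_{ij}$, $1$ for $L_{ij}$, $L'_{ij}$, $L_{in}$.
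\end{theorem}

Kenyon and Wilson \cite[\S6 and Appendix~A]{KW} start from a linear system that becomes singular at $z=1$. They invert it by means of Dyck tilings, apply l'H\^opital's rule, and then prove that all the higher derivatives cancel. They conjectured the integrality. Panova and Wilson \cite{PW} proved it by starting from those formulas and rewriting them as sums of Pfaffians. We reach Pfaffians directly. A unipotent connection sees only the first derivative, so there is no limit to take and nothing to cancel. We do not recover the description of the coefficients by Dyck tilings, which the theorem does not need, and we do not revisit the results of \cite[\S\S4--5]{KW} for other surfaces.

Our path expansion is an $\SL$ form of the identities of Fomin \cite{Fom} and of \cite[Theorem~4.4]{KW}, and it uses Kenyon's vector bundle Laplacian \cite{Ken11}. Expanding Grassmann integrals in paths is a standard technique \cite{BIS,HS}. For a disk with trivial connection, the corresponding Pfaffian identity appears in \cite{Kog}. Unipotent monodromy has been used for double dimers by Dub\'edat \cite{Dub}.

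\subsection{Applications to planar graphs}

\begin{theorem}[\cite{KW}]\label{main2}
Consider LERW from a vertex to $\infty$. The probability that it uses any given vertex, edge, or directed edge can be computed in closed form. It lies in $\Q[1/\pi]$ for $\Z^2$, and in $\Q[\sqrt3/\pi]$ for the triangular and honeycomb lattices. On these three lattices, a given neighbor of the starting point is visited with probability $5/16$, $5/18$ and $13/36$ respectively.

If $\Z^2$ has horizontal conductances $\tan\theta$ and vertical conductances $\cot\theta$, then LERW from $(0,0)$ visits $(1,0)$ with probability
\begin{equation}\label{aniso}
\frac14+\frac{\theta}{2\pi}-\frac{\theta^2}{\pi^2\sin^2\theta}\Bigl(1-\frac{2\theta}{\pi}\Bigr).
\end{equation}
The limit $\theta\to0$, which corresponds to $\Z\times\R$, is $1/4-1/\pi^2$.
\end{theorem}

The value $5/16$ was found independently by Poghosyan, Priezzhev and Ruelle \cite{PPR}. Kassel and Wilson \cite{KaW} later gave an elementary derivation of the three rational values, but their method is specific to the neighbors of the starting point. For a general edge, the only proof we know is that of \cite{KW}. It cuts edges until the graph is annular-one, sums over subsets of the cut edges and over grove types, and applies Theorem~\ref{main1} to each term.

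We replace that procedure with one Pfaffian (Theorem~\ref{pfaffian}), whose order is linear in the distance to the edge. This formula appears to be new. Its closest precedents concern LERW between two boundary points. They are the computation in \cite[\S\S5.5--5.6]{KW}, which uses matrices of trace $2$ on a pair of pants, and Lawler's formula with monodromy $-1$ \cite{Law}. We retain two devices from \cite{KW}, with proofs: the reduction to partial pairings (Lemma~\ref{reduce}) and the evaluation of $G'$ by a half-turn (Lemma~\ref{halfturn}).

\section{Bundles and connections}

\subsection{Expansion in paths}

Attach anticommuting variables $\psi_x,\chi_x$ to each vertex $x$. For a vertex set $U$, the Berezin integral $\int_U$ extracts the coefficient of $\prod_{x\in U}\psi_x\chi_x$. Without a subscript the integral is over all vertices. We use the following standard facts \cite[Appendix~A]{CSS}.
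\begin{itemize}
\item $\int\exp(\psi^\T M\chi)=\det M$.
\item The integral is invariant under translations and under linear changes of variables of determinant $1$.
\item (Wick's rule.) If $Q$ is quadratic, $\int e^Q\ne0$, and $\E[F]=\int Fe^Q/\int e^Q$, then $\E[\xi_1\cdots\xi_{2m}]=\Pf\bigl(\E[\xi_i\xi_j]\bigr)$ for linear forms $\xi_i$.
\end{itemize}
We also use the matrix-tree theorem: the principal minor $\det\Delta_U$ is the total weight of the spanning forests in which each tree has exactly one vertex outside $U$.

Let $\ve_1,\ve_2$ be the standard basis of $\R^2$. Write $\langle\vb,\vb'\rangle=\det(\vb,\vb')$ and $\xi_x(\vb)=b_1\psi_x+b_2\chi_x$. A \textbf{connection} assigns a matrix $\phi_e\in\SL(\R)$ to each directed edge, and the inverse matrix to the reversed edge. The \textbf{transport} $\phi_\gamma$ along a path is the composition of these matrices. For an edge $e$ from $x$ to $y$, put
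\[
q_e=\psi_x\,\xi_y(\phi_e\ve_2)-\chi_x\,\xi_y(\phi_e\ve_1).
\]
Since $\det\phi_e=1$, this does not depend on the direction of $e$. Define
\[
Q_U=\sum_{x\in U}\Delta_{xx}\psi_x\chi_x-\sum_{e\subset U}c_eq_e ,
\]
and write $Q$ when $U$ is the whole vertex set. For the trivial connection, $Q_U=\psi^\T\Delta_U\chi$. If every cycle in $U$ has transport $I$, then a unimodular change of basis at each vertex makes the connection trivial, so
\begin{equation}\label{flat}
\int_Ue^{Q_U}=\det\Delta_U .
\end{equation}

\begin{lemma}\label{paths}
For distinct vertices $x_1,\dots,x_{2m}\in U$ and vectors $\vb_1,\dots,\vb_{2m}$,
\[
\int_U\xi_{x_1}(\vb_1)\cdots\xi_{x_{2m}}(\vb_{2m})\,e^{Q_U}
=\sum_\Gamma\sgn(\Gamma)\,c(\Gamma)\prod_{\substack{\gamma\in\Gamma\\ \gamma:\,x_i\to x_j,\ i<j}}\!\!\langle\phi_\gamma\vb_i,\vb_j\rangle\int_{U\setminus\Gamma}e^{Q_{U\setminus\Gamma}} .
\]
Here $\Gamma$ runs over the systems of vertex-disjoint simple paths in $U$ joining the $x_i$ in pairs, $c(\Gamma)$ is the weight of $\Gamma$, and $\sgn(\Gamma)$ is the sign of its pairing in the Pfaffian.
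\end{lemma}

\begin{proof}
For an edge $e$ from $x$ to $y$ we have $-\xi_x(\vb)q_e=\psi_x\chi_x\,\xi_y(\phi_e\vb)$. Hence
\begin{align}
\int_x\xi_x(\vb)\,e^{Q_U}&=\sum_{e:\,x\to y\in U}c_e\,\xi_y(\phi_e\vb)\,e^{Q_{U\setminus x}},\label{step}\\
\int_x\xi_x(\vb)\xi_x(\vb')\,e^{Q_U}&=\langle\vb,\vb'\rangle\,e^{Q_{U\setminus x}}.\label{stop}
\end{align}
Apply \eqref{step} at $x_1$. The first factor takes one step, carrying its vector along, and the vertex it leaves is deleted. Repeat until it lands on some $x_j$. Then move it next to $\xi_{x_j}(\vb_j)$, which gives the sign $(-1)^j$, and apply \eqref{stop}. This sign is the one in the expansion of a Pfaffian along its first row, so induction on $m$ finishes the proof.
\end{proof}

When \eqref{flat} applies to $U\setminus\Gamma$, the product $c(\Gamma)\det\Delta_{U\setminus\Gamma}$ is the total weight of the groves that contain $\Gamma$ and have one tree for each path of $\Gamma$ and one for each vertex outside $U$.

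\subsection{Green's function}

Give each edge of a zipper $\beta$ the transport
\[
M_t=\begin{bmatrix}1&-t\\0&1\end{bmatrix},
\]
and give all other edges the transport $I$. Then
\begin{equation}\label{action}
Q=\psi^\T\Delta\chi+t\sum_{(k,\ell)\in\beta}c_{k\ell}\psi_k\psi_\ell
=\psi^\T\Delta\chi+\tfrac t2\,\psi^\T\Delta'\psi ,
\end{equation}
where $\Delta'$ is the derivative of $\Delta(z)$ at $z=1$.

Let $r$ be the root vertex (node $n$ in the annulus) and $V$ the set of all other vertices. Let $G=\Delta_V^{-1}$, extended by zero at $r$, and write $G_x=G(x,\cdot)$. For functions $f,g$ on the vertices, define the \textbf{flux}
\[
\omega_\beta(f,g)=\sum_{(k,\ell)\in\beta}c_{k\ell}\bigl(f(\ell)g(k)-f(k)g(\ell)\bigr).
\]
The identity $G'=-G\Delta'G$ reads $G'_{xy}=\omega_\beta(G_x,G_y)$.

\begin{lemma}\label{green}
Let $\eta=\sum_{e:\,r\to x}c_e\psi_x$. For any $F$ in the variables at $V$,
\[
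\int F\,\psi_r\,e^Q=Z\;\E[F\eta],
\]
where $\E$ obeys Wick's rule with
\[
\E[\psi_x\psi_y]=0,\quad \E[\psi_x\chi_y]=G_{xy},\quad \E[\chi_x\chi_y]=tG'_{xy},\quad
\E[\eta\psi_y]=0,\quad \E[\eta\chi_y]=1 .
\]
\end{lemma}

\begin{proof}
Since $M_t\ve_1=\ve_1$, integrating at $r$ by \eqref{step} turns $\psi_re^Q$ into $\eta e^{Q_V}$. Let $\E$ be the normalized integral against $e^{Q_V}$. Only terms with equally many $\psi$'s and $\chi$'s survive integration. So $\E[\psi_x\psi_y]=0$, and the zipper terms of \eqref{action} contribute neither to $\int_Ve^{Q_V}=\det\Delta_V=Z$ nor to $\E[\psi_x\chi_y]=G_{xy}$. Exactly one zipper term is used in $\E[\chi_x\chi_y]$, and Wick's rule at $t=0$ gives
\[
\E[\chi_x\chi_y]=t\sum_{(k,\ell)\in\beta}c_{k\ell}(G_{x\ell}G_{yk}-G_{xk}G_{y\ell})=tG'_{xy}.
\]
Finally $\eta=\psi^\T\Delta_V\mathbf 1$, so $\E[\eta\chi_y]=1$.
\end{proof}

Since $\eta^2=0$, we may add multiples of $\eta$ to the variables in $F$ without changing $\E[F\eta]$. Thus $\E[F\eta]$ is unchanged if a constant is added to $G$, or if a function of the form $f(x)-f(y)$ is added to $G'_{xy}$. This accounts for the invariance properties in \cite[Corollary~6.7]{KW} and \cite{PW}.

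\subsection{Response matrix}

\begin{lemma}\label{response}
Let $W$ be the set of vertices that are not nodes. For the action \eqref{action},
\[
\int_We^Q=Z[1|2|\cdots|n]\,\exp\Bigl(-\sum_{i,j}L_{ij}\psi_i\chi_j-t\sum_{i<j}L'_{ij}\psi_i\psi_j\Bigr).
\]
\end{lemma}

\begin{proof}
Let $H$ be the operator of harmonic extension from the nodes. Then $L=-H^\T\Delta H$, and differentiating the Schur complement gives $L'=-H^\T\Delta'H$. Write $\psi=H\psi^0+\tilde\psi$ and $\chi=H\chi^0+\tilde\chi$, where $\psi^0,\chi^0$ are the variables at the nodes and $\tilde\psi,\tilde\chi$ are supported on $W$. Then
\[
\psi^\T\Delta\chi=-(\psi^0)^\T L\chi^0+\tilde\psi^\T\Delta_W\tilde\chi .
\]
The last term must supply every $\tilde\chi$ in the integral, and so it supplies every $\tilde\psi$ too. We may therefore set $\tilde\psi=0$ in $\frac t2\psi^\T\Delta'\psi$. The remaining integral is $\det\Delta_W=Z[1|2|\cdots|n]$.
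\end{proof}

\section{Annular-one surface graphs}\label{sec:annulus}

Call a partition \textbf{planar} if its parts can be joined by disjoint trees in the annulus. For the other partitions $Z[\sigma]=0$.

\subsection{Reduction to partial pairings}

A \textbf{partial pairing} is a partition of some of the nodes into pairs and singletons.

\begin{lemma}\label{reduce}
If $n$ is not a singleton of $\sigma$, then $Z[\sigma]$ is an integer combination, depending only on $\sigma$, of terms $Z[\tau]$ with $\tau$ a partial pairing in which $n$ is paired.
\end{lemma}

\begin{proof}
Assume that $\sigma$ is planar, and fix $h\ne n$ in the part of $n$. Order the other nodes as $h+1,\dots,n-1,1,\dots,h-1$. The \emph{span} of a part not containing $n$ is the interval from its first to its last element. Cutting the annulus along a path from $h$ to $n$ leaves a disk. Hence each of these nodes belongs to the part with the smallest span containing it, or to the part of $n$ if no span contains it. So the spans determine $\sigma$.

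Let $\tau$ retain the pair $\{h,n\}$ and the first and last elements of each other part. Then $Z[\tau]=\sum Z[\sigma']$, summed over the planar partitions obtained by distributing the omitted nodes among the parts of $\tau$. This can only enlarge the spans. Thus one term is $Z[\sigma]$, and every other term has strictly greater total span. Now use downward induction on the total span.
\end{proof}

\subsection{Partial pairings in terms of Pfaffians}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{reduce} it suffices to treat planar partial pairings in which $n$ is paired. Fix the set $S$ of singletons and the set $\{i_1<\dots<i_{2m-1}<n\}$ of paired nodes. Let $\sigma$ and $\tau$ range over the planar partial pairings with these data.

Suppose that $\tau$ pairs $n$ with $h$. Call another pair $i<j$ of $\tau$ \emph{wrapped} if $i<h<j$, and \emph{unwrapped} otherwise. In a grove of type $\tau$, the path from $i$ to $j$ avoids the path from $h$ to $n$, so it is homotopic to the arc of the inner boundary that avoids $h$. Its net number of zipper crossings is therefore $\pm1$ if the pair is wrapped and $0$ if it is unwrapped. Cycles that avoid the path from $h$ to $n$ are contractible, so \eqref{flat} applies to the complement of the paths.

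Let $R(\tau)$ be the set of larger elements of the unwrapped pairs. This set determines $\tau$. Indeed, read its elements as closing parentheses and the other $i_s$ as opening ones. The matched parentheses are the unwrapped pairs. Among the unmatched ones, $h$ is in the middle and the wrapped pairs are nested around it.

Take $t=1$ in \eqref{action}, and define
\[
J_\sigma=\int\Bigl(\prod_{x\in S}\psi_x\chi_x\Bigr)\xi_{i_1}\cdots\xi_{i_{2m-1}}\psi_n\,e^Q,
\qquad
\xi_i=\begin{cases}\psi_i&i\in R(\sigma),\\ \chi_i&i\notin R(\sigma).\end{cases}
\]
The first product deletes the vertices of $S$. In Lemma~\ref{paths}, a path with net crossing number $s$ has transport $M_s$. Its factor is $0$ if it joins two $\psi$'s, $\pm1$ if it joins a $\psi$ to a $\chi$, and $\pm s$ if it joins two $\chi$'s. Hence
\[
J_\sigma=\sum_\tau A_{\sigma\tau}Z[\tau],\qquad A_{\sigma\tau}\in\{0,\pm1\},
\]
where $A$ does not depend on the graph, and $A_{\sigma\sigma}=\pm1$.

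If $A_{\sigma\tau}\ne0$, each unwrapped pair of $\tau$ contains exactly one element of $R(\sigma)$, so $|R(\tau)|\le|R(\sigma)|$. In the case of equality, $R(\sigma)$ consists of one element from each of these pairs. Then $\sum R(\tau)\ge\sum R(\sigma)$, with equality only if $\tau=\sigma$. So $A$ is triangular when the pairings are ordered by $|R|$ and then by $-\sum R$. Therefore each $Z[\tau]$ is an integer combination of the $J_\sigma$.

By Lemma~\ref{green}, $J_\sigma/Z$ is a Pfaffian with entries $0$, $\pm1$, $\pm G_{ij}$ and $G'_{ij}$. By Lemma~\ref{response}, $J_\sigma/Z[1|\cdots|n]$ is an integer polynomial in $L$ and $L'$, and the factor $\psi_n$ removes every term containing an $L'_{in}$. This proves (1) and (2).

If all the nodes are paired, the exponential in Lemma~\ref{response} must supply exactly one variable at each node. The result is the Pfaffian of the $n\times n$ antisymmetric matrix with entries $0$, $L_{ij}$ and $L'_{ij}$ at the pairs $(\psi_i,\psi_j)$, $(\psi_i,\chi_j)$ and $(\chi_i,\chi_j)$. Comparison with Lemma~\ref{green} gives the last assertion.
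\end{proof}

\section{The Green's function and its derivative on lattices}

\subsection{Potential kernel}

We consider the triangular and honeycomb lattices with unit conductances, and $\Z^2$ with horizontal conductance $c=\tan\theta$ and vertical conductance $1/c$. Each has a potential kernel $a(x,y)=a_x(y)$. It is symmetric, invariant under the symmetries of the lattice, and satisfies $a(x,x)=0$ and $\Delta a_x=-\delta_x$. We need two known facts about it.

First, for a suitable Euclidean norm and constants $\kappa,\kappa'$,
\begin{equation}\label{asymp}
a(x,y)=\kappa\log|x-y|+\kappa'+O(|x-y|^{-2}).
\end{equation}
See \cite[\S4.4]{LL}. The honeycomb case follows from the triangular one by the star--triangle transformation and the mean value property.

Second, the values of $a$ are explicitly computable \cite{Spi,Ken02}. They lie in $\Q+\Q/\pi$ for $\Z^2$ with $c=1$, and in $\Q+\Q\sqrt3/\pi$ for the other two lattices. On the weighted square lattice, $c\,a((0,0),(1,0))=\theta/\pi$.

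\subsection{Passage to the limit}

Let $\beta$ be a simple dual path from a face $f$ to infinity that eventually follows a straight ray. Define
\[
\bar G'_{xy}=\omega_\beta(a_x,a_y).
\]
With $b=a_x-a_y$, the summand is $c_{k\ell}$ times
\[
b(\ell)\bigl(a_y(k)-a_y(\ell)\bigr)-a_y(\ell)\bigl(b(k)-b(\ell)\bigr).
\]
By \eqref{asymp} this is $O(\rho^{-2}\log\rho)$ at distance $\rho$. So the sum converges absolutely, and the flux through an arc of a large circle tends to $0$.

Fix a vertex $u$. Let $\G_N$ be the lattice with all vertices at distance greater than $N$ from $u$ merged into the root $r$. In $\G_N$, stop $\beta$ at its first face incident to $r$.

\begin{lemma}\label{limit}
For fixed $x$ and $y$, as $N\to\infty$,
\[
G_{xy}-G_{xu}\to a(x,u)-a(x,y),\qquad
G'_{xy}+G'_{yu}+G'_{ux}\to\bar G'_{xy}+\bar G'_{yu}+\bar G'_{ux}.
\]
\end{lemma}

\begin{proof}
The function $(G_y-G_u)-(a_u-a_y)$ is harmonic in the ball, and by \eqref{asymp} it is $O(1/N)$ on the boundary. Hence it is $O(1/N)$ throughout. This gives the first limit, and also the bound $(G_y-G_u)(z)=O(1/(1+|z-u|))$, uniformly in $N$. By bilinearity, the second expression equals $\omega_\beta(G_x-G_u,G_y-G_u)$. Its terms are uniformly $O(\rho^{-2})$ at distance $\rho$, so dominated convergence applies.
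\end{proof}

\subsection{Closed-form evaluation}

\begin{lemma}\label{halfturn}
Suppose that a half-turn $\iota$ of the lattice exchanges $x$ and $y$, and let $\lambda$ be a finite dual path from $\iota f$ to $f$. Then
\begin{equation}\label{half}
2\bar G'_{xy}=\varepsilon\,a(x,y)-\omega_\lambda(a_x,a_y)
\end{equation}
for an integer $\varepsilon$. Let $\Lambda$ be the path formed by the reverse of $\iota\beta$, then $\lambda$, then $\beta$. If $\Lambda$ is simple after backtracks are cancelled, then
$\varepsilon=1_{y\text{ left of }\Lambda}-1_{x\text{ left of }\Lambda}$.
\end{lemma}

\begin{proof}
The half-turn preserves orientation and exchanges $a_x$ with $a_y$, so $\omega_{\iota\beta}(a_x,a_y)=-\bar G'_{xy}$. The flux through $\Lambda$ is therefore $2\bar G'_{xy}+\omega_\lambda(a_x,a_y)$. Close $\Lambda$ with a large counterclockwise arc. The flux through the counterclockwise dual loop around a single vertex $z$ is
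\[
a_y(z)\Delta a_x(z)-a_x(z)\Delta a_y(z)=a(x,y)\bigl(\delta_y(z)-\delta_x(z)\bigr).
\]
So the flux through the closed curve is $a(x,y)$ times its winding number about $y$ minus its winding number about $x$.
\end{proof}

Such a half-turn exists unless $x$ and $y$ are in the same bipartite class of the honeycomb lattice. In that case $3a_y=\sum_{y'\sim y}a_{y'}-\delta_y$ gives
\begin{equation}\label{mean}
3\bar G'_{xy}=\sum_{y'\sim y}\bar G'_{xy'}-\omega_\beta(a_x,\delta_y),
\end{equation}
where the last term is a finite sum and Lemma~\ref{halfturn} applies to the others. Thus, for unit conductances, \emph{every $\bar G'_{xy}$ is an explicit rational polynomial of degree at most $2$ in finitely many values of $a$.}

\section{Loop-erased random walk}

\subsection{Preliminary remarks}

Let $\gamma$ be the path from $u$ to $r$ in the random spanning tree of a finite graph, and let $e=vw$ be an edge. Deleting $e$ from the tree shows that $\gamma$ steps from $v$ to $w$ with probability $P_{v,w}=c_eZ[u,v|w,r]/Z$. Lemma~\ref{paths} with the trivial connection gives $Z[u,v|r]=ZG_{uv}$, and hence
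\begin{equation}\label{diff}
P_{v,w}-P_{w,v}=c_e\,\frac{Z[u,v|r]-Z[u,w|r]}{Z}=c_e(G_{uv}-G_{uw}).
\end{equation}
This settles the edges at $u$, since $\gamma$ never enters $u$. For other edges it remains to find $\Pr[e\in\gamma]=P_{v,w}+P_{w,v}$. The intensity at a vertex other than $u$ and $r$ is half the sum of the intensities of its edges.

The random spanning tree of $\G_N$ converges weakly to that of the lattice. The limiting tree almost surely has one end, and its path from $u$ to $\infty$ is the LERW \cite{Pem,BLPS}. So either $e$ is absent from the tree or it cuts off a finite subtree, and $e\in\gamma$ exactly when that subtree contains $u$. Each outcome is certified by the states of finitely many edges, and the same certificate is valid in $\G_N$ for large $N$. Hence the intensities on $\G_N$ converge to those on the lattice.

\subsection{Computation of edge intensities}

Let $\G$ be embedded in the sphere, and let $e$ be an edge with endpoints distinct from $u$ and $r$. Thicken $e$ slightly on one side to a closed disk $D$ that has $e$ on its boundary and meets the graph only in $e$. Choose a simple curve from $u$ to $r$ that avoids the other vertices, crosses each edge at most once, and touches $D$ at a single point $o\notin e$. After a reflection if necessary, $D$ lies on its right. Call the parts before and after $o$ the zippers $\alpha$ and $\beta$, and assume that $\alpha$ crosses no edge at $r$. Name the endpoints of $e$ so that $o,v,w$ are in counterclockwise order on $\partial D$ (Figure~\ref{fig}).

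\begin{figure}[ht]
\begin{tikzpicture}
\fill[black!12] (0,-.6) circle (.6);
\draw (0,-.6) circle (.6);
\draw[line width=1.8pt] (-.6,-.6) arc (180:360:.6);
\draw[->] (-3.5,0)--(-1.8,0) node[above]{$\alpha$};
\draw (-1.8,0)--(0,0);
\draw[->] (0,0)--(1.8,0) node[above]{$\beta$};
\draw (1.8,0)--(3.5,0);
\draw[dashed] (-3.5,0) to[out=-20,in=180] (-.6,-.6);
\draw[dashed] (.6,-.6) to[out=0,in=200] (3.5,0);
\fill (-3.5,0) circle (2pt) node[left]{$u$};
\fill (3.5,0) circle (2pt) node[right]{$r$};
\fill (-.6,-.6) circle (2pt) node[below left]{$v$};
\fill (.6,-.6) circle (2pt) node[below right]{$w$};
\node[above] at (0,0) {$o$};
\node at (0,-.6) {$D$};
\node[below] at (0,-1.2) {$e$};
\end{tikzpicture}
\caption{The two zippers and the standard pair of arcs (dashed).}\label{fig}
\end{figure}

Let $G'_{xy}=\omega_\beta(G_x,G_y)$, and put
\[
g(x,y)=G_{xy}-G_{xu},\qquad h(x,y)=2(G'_{xy}+G'_{yu}+G'_{ux}).
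\]
Let $\E_u$ be defined by Wick's rule with
\[
\E_u[\psi_x\psi_y]=0,\qquad \E_u[\psi_x\chi_y]=g(x,y),\qquad \E_u[\chi_x\chi_y]=h(x,y).
\]

\begin{theorem}\label{pfaffian}
With $\xi_x=\psi_x+\chi_x$,
\begin{equation}\label{formula}
\Pr[e\in\gamma]=c_e\,\E_u\Bigl[\xi_w\xi_v\prod_{(k,\ell)\in\alpha}\bigl(1-2c_{k\ell}\chi_k\chi_\ell\bigr)\Bigr].
\end{equation}
\end{theorem}

If $\alpha$ crosses $m$ edges $(k_i,\ell_i)$, the expectation is a Pfaffian of order $2m+2$. To form its matrix, take the two-point functions of $\xi_w,\xi_v,2c_{k_1\ell_1}\chi_{\ell_1},\chi_{k_1},\dots$, and add $\bigl[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr]$ to each of the last $m$ diagonal $2\times2$ blocks.

\begin{proof}
Give the edges of $\beta$ the transport $M=M_2$, and those of $\alpha$ the transport $M^\T$. With $\vb=\ve_1+\ve_2$ we have
\[
M\ve_1=\ve_1,\qquad M^\T\ve_2=\ve_2,\qquad M\vb=-M^\T\vb .
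\]
A counterclockwise loop around $D$ has transport $B=(M^\T)^{-1}M$, and so $B\vb=-\vb$. We claim that
\begin{equation}\label{claim}
\int\chi_u\,\xi_v\,\xi_w\,\psi_r\,e^Q=Z[u,v|w,r]+Z[u,w|v,r].
\end{equation}

Apply Lemma~\ref{paths}, with the vectors $\ve_2,\vb,\vb,\ve_1$ at $u,v,w,r$. We define the transport along any curve in the sphere by its zipper crossings. It is invariant under homotopies that fix the endpoints and avoid $u$, $r$ and $D$.

Suppose first that one path joins $u$ to $r$ and the other joins $v$ to $w$. The complement of $D$ and the first path is an annulus, so the second path is homotopic to a path along $\partial D$. Its transport is a power of $B$, and its factor is $\langle\pm\vb,\vb\rangle=0$.

In the other two pairings we have disjoint arcs $\gamma_1$ from $u$ to $\partial D$ and $\gamma_2$ from $\partial D$ to $r$. The complement of $\gamma_1\cup D\cup\gamma_2$ is a disk, so \eqref{flat} applies. The product of the two path factors is
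\[
\mu=\langle\phi_{\gamma_1}\ve_2,\vb\rangle\,\langle\phi_{\gamma_2}\vb,\ve_1\rangle .
\]
For the standard pair in Figure~\ref{fig}, which crosses no zipper, $\mu=1$.

Every pair is isotopic to the standard one if the endpoints may slide along $\partial D$. Indeed, cutting along either pair leaves a disk, so some orientation-preserving homeomorphism fixing $u$ and $r$ and preserving $D$ carries one pair to the other. It is isotopic to the identity through such maps, because the pure mapping class group of the thrice-punctured sphere is trivial \cite[\S2.2]{FM}.

Follow $\mu$ during the isotopy. It does not change when $\gamma_1$ swings past $\alpha$ at $u$, since $M^\T\ve_2=\ve_2$. Nor does it change when $\gamma_2$ swings past $\beta$ at $r$, since $M\ve_1=\ve_1$. It changes sign when an endpoint slides past $o$, since $B\vb=-\vb$. Each such passage also reverses the order of the two endpoints in the interval $\partial D\setminus\{o\}$. Hence $\mu=1$ if $\gamma_1$ ends at $v$, and $\mu=-1$ if it ends at $w$. These are exactly the Pfaffian signs of the two pairings, which proves \eqref{claim}.

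The action $Q$ is \eqref{action} with $t=2$, plus $-2\sum_{\alpha}c_{k\ell}\chi_k\chi_\ell$. By Lemma~\ref{green} and \eqref{claim},
\[
\Pr[e\in\gamma]=c_e\,\E\Bigl[\chi_u\xi_v\xi_w\prod_{(k,\ell)\in\alpha}(1-2c_{k\ell}\chi_k\chi_\ell)\,\eta\Bigr].
\]
Replace $\psi_x$ by $\psi_x-G_{xu}\eta$ and $\chi_x$ by $\chi_x-2G'_{xu}\eta$, which does not change the expression. The new variables have the two-point functions of $\E_u$. Since $g(x,u)=h(x,u)=0$, the factor $\chi_u$ can now be paired only with $\eta$, and $\E[\chi_u\eta]=-1$. This gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of the general part of Theorem~\ref{main2}]
Fix a lattice edge $e$ not at $u$. Choose $\alpha$ and $\beta$ along a simple dual path that starts in a face at $u$, visits a face bordering $e$, never crosses $e$, and is eventually straight. For large $N$, Theorem~\ref{pfaffian} expresses the intensity of $e$ in $\G_N$ as a fixed integer polynomial in finitely many values of $g$ and $h$. By Lemma~\ref{limit}, formula \eqref{formula} therefore holds on the lattice, with
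\[
g(x,y)=a(x,u)-a(x,y),\qquad h(x,y)=2(\bar G'_{xy}+\bar G'_{yu}+\bar G'_{ux}).
\]
By \eqref{half} and \eqref{mean}, these are explicit elements of $\Q[1/\pi]$ or $\Q[\sqrt3/\pi]$. Edges at $u$, directed edges and vertices are then handled by \eqref{diff} and the remarks following it.
\end{proof}

\subsection{Neighbors of the starting point}

It remains to compute the stated values. Let $v$ be a neighbor of $u$. By \eqref{diff}, the edge $uv$ has intensity $c_{uv}a(u,v)$. For another edge $e=vw$, let $\alpha$ go clockwise around $v$ from $u$ to the last face $f$ before $e$, so that it crosses only edges $(v,z)$. Put
\[
K(z)=\E_u[\xi_w\chi_z]=a(u,w)-a(z,w)+2\bar G'_{uw}-2\bar G'_{uz}-2\bar G'_{zw}.
\]
In each case below, either $\alpha$ crosses no edge or $g(v,w)=0$. Since $\chi_v^2=0$, formula \eqref{formula} becomes
\begin{equation}\label{fan}
\frac{\Pr[e\in\gamma]}{c_e}=K(v)-g(v,w)-2\sum_{(v,z)\in\alpha}c_{vz}\bigl(g(v,v)K(z)-g(v,z)K(v)\bigr).
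\end{equation}
The values of $\bar G'$ come from \eqref{half}. For example, let $x,y$ be vertices of $f$, with $x$ first in counterclockwise order from the exit of $\beta$. Then $\varepsilon=-1$ in the following cases, and
\[
2\bar G'_{xy}=\begin{cases}
-a(x,y)&\text{if $x,y$ are opposite corners of $f$},\\
-a(x,y)+c_{xy}a(x,y)^2&\text{if $xy$ is a side not crossed by $\beta$},\\
-a(x,y)-c_{xy}a(x,y)^2&\text{if $xy$ is the side crossed by $\beta$}.
\end{cases}
\]

\subsubsection*{The square lattice and $\Z\times\R$}
Take $u=(0,0)$ and $v=(1,0)$, and let $\beta$ run straight up from $f$. Write $a_{ij}=a(u,(i,j))$, $p=ca_{10}=\theta/\pi$ and $q=a_{01}/c$. The equation $\Delta a_u=-\delta_u$ at $u$ and at $v$ gives
\[
p+q=\tfrac12,\qquad ca_{20}+2a_{11}/c=2(c+1/c)a_{10}=2p/\sin^2\theta .
\]
The required values are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|ccc|c}
w&z&2\bar G'_{uw}&2\bar G'_{uz}&2\bar G'_{zw}&K(z)\\\hline
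(1,1)&v&-a_{11}&-(1-p)a_{10}&-(1-q)a_{01}&(1-p)a_{10}-qa_{01}\\\hline
(2,0)&v&-(1-p)a_{20}&-pa_{10}&-(1-p)a_{10}&pa_{20}\\
&(1,1)&&2pa_{11}&-a_{11}&pa_{20}-2pa_{11}
\end{array}
\]
For instance, for $\bar G'_{uz}$ in the last row, $\lambda$ crosses the vertical edges above $u$ and $v$. Each contributes $qa_{11}$, and $\varepsilon=1$, so $2\bar G'_{uz}=(1-2q)a_{11}$.

By \eqref{fan}, each vertical edge at $v$ has intensity $q(1-q)-p^2/c^2$, and the edge from $v$ to $(2,0)$ has intensity
\[
2p^2(ca_{20}+2a_{11}/c)=4p^3/\sin^2\theta .
\]
Since $q(1-q)=\frac14-p^2$, the intensity at $v$ is
\[
\frac p2+\frac14-p^2-\frac{p^2}{c^2}+\frac{2p^3}{\sin^2\theta}
=\frac14+\frac p2-\frac{p^2(1-2p)}{\sin^2\theta}.
\]
This is \eqref{aniso}. It equals $5/16$ at $\theta=\pi/4$ and tends to $1/4-1/\pi^2$ as $\theta\to0$.

\subsubsection*{The triangular lattice}
Let $u,x_1,x_2,x_3$ be consecutive neighbors of $v$ in clockwise order, and let $\beta$ leave $f$ through the side opposite $v$, heading away from $v$. Neighbors have $a=1/6$. With $s=a(u,x_2)$ and $s'=a(u,x_3)$, harmonicity at $v$ gives $2s+s'=2/3$. The required values are
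\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|ccc|c}
w&z&2\bar G'_{uw}&2\bar G'_{uz}&2\bar G'_{zw}&K(z)\\\hline
x_1&v&-7/36&-5/36&-5/36&1/12\\\hline
x_2&v&-s&-3/36&-5/36&1/18\\
&x_1&&3/36&-7/36&-1/18\\\hline
x_3&v&-5s'/6&-1/36&-5/36&s'/6\\
&x_1&&5/36-s/3&-s&-1/36\\
&x_2&&2s/3&-7/36&s'/6-2s/3+1/36
\end{array}
\]
Here \eqref{fan} reduces to $K(v)-\frac13\sum_{(v,z)\in\alpha}K(z)$. So the three edges have intensities $1/12$, $2/27$ and $(2s+s')/9=2/27$. The intensity at $v$ is
\[
\tfrac12\bigl(\tfrac16+2\cdot\tfrac1{12}+3\cdot\tfrac2{27}\bigr)=\tfrac5{18}.
\]

\subsubsection*{The honeycomb lattice}
Now $u,v,w$ are consecutive on the hexagon $f$, with $a(u,v)=1/3$ and $a(u,w)=1/2$. Let $w_1\in f$ and $w_2\notin f$ be the other neighbors of $w$. Harmonicity at $w$ gives $a(u,w_1)+a(u,w_2)=7/6$. Let $\beta$ leave $f$ through the side opposite $vw$, heading away from $v$. Then
\[
2\bar G'_{uv}=2\bar G'_{vw}=-\tfrac29,\qquad
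2\bar G'_{uw_1}=-a(u,w_1),\qquad
2\bar G'_{uw_2}=-a(u,w_2)+\tfrac5{36},
\]
where for the last value $\lambda$ crosses only $vw$. By \eqref{mean}, $2\bar G'_{uw}=-5/12$. So the edge $vw$ has intensity $K(v)=\frac16-\frac5{12}+\frac49=\frac7{36}$, and the intensity at $v$ is
\[
\tfrac12\bigl(\tfrac13+2\cdot\tfrac7{36}\bigr)=\tfrac{13}{36}.
\]
This completes the proof of Theorem~\ref{main2}.\qed

\end{document}
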